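\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\J}{\mathcal J}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathbb H}

\title{Semisimplicity of Module Grothendieck Rings of Drinfeld Doubles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
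Let $R_G$ be the Grothendieck ring of module categories over the Drinfeld
double of a finite group $G$.  We give a short proof of Nikshych's theorem
that $\CC\otimes_\ZZ R_G$ is semisimple if and only if $G$ is cyclic.
For noncyclic $G$, a single M\"obius sum produces a nonzero element of the
radical.  For cyclic $G$, we show that $\CC\otimes_\ZZ R_G$ is a product of
matrix algebras over group algebras of orthogonal groups.  The main step
rests on the fact that an abelian group with two generators cannot contain
$C_p\times C_p\times C_p$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a finite group and let $D(G)$ be its Drinfeld double over an
algebraically closed field $k$ of characteristic zero.  Direct sum and
relative tensor product of finite semisimple module categories give a ring
\[
 R_G:=K_0\bigl(\mathbf{Mod}(\Rep(D(G)))\bigr).
\]
It can also be described through $\Vect_G$-bimodule categories.  The external
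products of a left and a right module category then span an ideal $J_G$,
called the \emph{bottom ideal}.  Nikshych \cite{N} proved that
\begin{equation}
\label{eq: main}
 G\text{ is cyclic}
 \iff \CC\otimes_\ZZ J_G\text{ is semisimple}
 \iff \CC\otimes_\ZZ R_G\text{ is semisimple}.
\end{equation}
This paper gives a shorter proof of \eqref{eq: main}
(Theorem~\ref{thm: main}).

Suppose first that $G$ is not cyclic.  It suffices to find a null vector for
the matrix of ranks of functor categories between indecomposable
$\Vect_G$-module categories.  Label these module categories as usual by pairs
$[H,\alpha]$, and let $\mu$ be the M\"obius function of the subgroup lattice.
We show that
\begin{equation}
\label{eq: null vector}
 v_G:=\sum_{\alpha\in H^2(G,k^\times)}\ \sum_{H\leq G}
       \mu(H,G)\,|H|\,[H,\alpha|_H]
\end{equation}
is such a vector for every noncyclic $G$
(Proposition~\ref{prop: null vector}).  Ranks are sums over commuting pairs
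in $G$.  Summation over $H$ cancels the pairs that do not generate $G$, and
summation over $\alpha$ cancels those that do.

For cyclic $G$ we work with Lagrangian correspondences on the metric group
$\HH(G)=G\oplus\widehat G$.  Such a correspondence is an isometry
$T^\perp/T\to S^\perp/S$, where $S$ and $T$ are isotropic subgroups of equal
order, and we filter the ring by this order.  Let $G$ be a cyclic $p$-group.
Above the bottom of the filtration, two correspondences in the same layer
have a nonzero product in that layer only when their middle subgroups
coincide: otherwise a quotient of $\HH(G)$ would contain $C_p^3$
(Lemma~\ref{lem: key}).  These layers are therefore groupoid algebras.
For every cyclic group we obtain
\begin{equation}
\label{eq: decomposition}
 \CC\otimes_\ZZ R_G\cong\prod_B\Mat_{n_B}\bigl(\CC[O(B)]\bigr)
\end{equation}
(Theorem~\ref{thm: cyclic}).  Here $B$ runs over the isometry classes of the
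metric groups $S^\perp/S$ with $S\leq\HH(G)$ isotropic, $n_B$ is the number
of subgroups $S$ giving $B$, and $O(B)$ is the isometry group.

\medskip
\noindent\textbf{Relation to previous work.}
The criterion \eqref{eq: main} is due to Nikshych
\cite[Subsections~3.4 and~4.3]{N}; it parallels Bouc's criterion for the
double Burnside algebra \cite[Proposition~6.1.7]{Bo}.  For cyclic $p$-groups,
the proof in \cite{N} starts from a Clifford formula for products.  It
introduces a factorization height, identifies the resulting layers with
matrix algebras over certain algebras $E_r$, computes the multiplication
table of $E_r$, and verifies that this table defines an inverse semigroup.
Lemma~\ref{lem: key} replaces these computations, and it also yields the
explicit factors in \eqref{eq: decomposition}.  For noncyclic groups, we keep
from \cite{N} the reduction to a singular Gram matrix and the use of
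commuting pairs.  There, nonabelian groups are treated by a table of marks,
and abelian groups by lifting a relation among Lagrangian subgroups from
$C_p\times C_p$.  The vector \eqref{eq: null vector} covers both cases.

Chinburg and Nikshych \cite{CN} stratify the module Grothendieck ring of any
nondegenerate braided fusion category by localizations.  They reduce
semisimplicity to the strata and describe each stratum by a transition matrix.
Our filtration is an elementary pointed version of theirs, and the method
goes back to the theory of semigroup algebras \cite{Mu}.  In their language,
Lemma~\ref{lem: key} says that the transition matrices of the non-maximal
strata are diagonal for cyclic $p$-groups.  We have not seen this observation
elsewhere.

Formula \eqref{eq: commuting pairs} below is a form of Ganter's inner product
formula for $2$-characters \cite{Ga}.  The weights $\mu(H,G)|H|$ are those of
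the Gluck--Yoshida idempotent formula in the Burnside algebra \cite{Gl,Y}.
Lemma~\ref{lem: Goursat} is the pointed case of a description of Lagrangian
algebras in \cite{DNO}, and Lemma~\ref{lem: Lagrangians} is known in the
theory of Weil representations \cite[Section~5]{Ze}.  We include proofs of
all the statements of this kind that we use.

No result of \cite{N} or \cite{CN} is assumed.  From the literature we take
the passage to bimodule categories \cite{Gr}, Ostrik's classification and
rank formula \cite{O}, and two descriptions of the relative tensor product
due to Etingof, Nikshych, and Ostrik \cite{ENO}.  These hold for all finite
groups or for all finite abelian groups, and none concerns semisimplicity
of~$R_G$.

\medskip
\noindent\textbf{Outline.}
Section~\ref{sect: background} states the cited results and fixes notation.
Section~\ref{sect: noncyclic} constructs a radical element for noncyclic
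groups.  Section~\ref{sect: cyclic} proves \eqref{eq: decomposition} and
concludes with the criterion \eqref{eq: main}.

\section{Bimodule categories and Lagrangian correspondences}
\label{sect: background}

A finite-dimensional complex algebra, with or without identity, is called
\emph{semisimple} if it has no nonzero nilpotent ideal.  All module
categories are finite semisimple, and the \emph{rank} of such a category is
its number of isomorphism classes of simple objects.

\subsection{The bottom ideal and the Gram matrix}

The monoidal $2$-categories of $\Rep(D(G))$-module categories and of
$\Vect_G$-bimodule categories are equivalent \cite[Theorem~7.14]{Gr}.
We therefore regard $R_G$ as the Grothendieck ring of $\Vect_G$-bimodule
categories under $\boxtimes_{\Vect_G}$.

The set $\Omega_G$ of equivalence classes of indecomposable left
$\Vect_G$-module categories consists of the conjugacy classes $[H,\alpha]$ of
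pairs with $H\leq G$ and $\alpha\in H^2(H,k^\times)$
\cite[Example~2.1]{O}.  Let $\M_a$ represent $a\in\Omega_G$, and put
\[
 c(a,b):=\operatorname{rank}\Fun_{\Vect_G}(\M_a,\M_b).
\]
We extend $c$ bilinearly to $\CC\Omega_G$ and call
$C_G=(c(a,b))_{a,b\in\Omega_G}$ the \emph{Gram matrix}.
Write $r(D,\theta)$ for the number of simple modules over the twisted group
algebra $k_\theta[D]$.  By \cite[Proposition~3.1]{O}, for any choice of
double-coset representatives $g$,
\begin{equation}
\label{eq: Ostrik}
 c\bigl([H,\alpha],[K,\beta]\bigr)
 =\sum_{g\in H\backslash G/K}
   r\bigl(H\cap{}^gK,\ \alpha^{-1}\cdot{}^g\beta\bigr),
\end{equation}
where ${}^gK=gKg^{-1}$, the class ${}^g\beta$ is obtained by conjugation, and
both classes are restricted to the intersection.

Let $J_G$ be the span of the classes $E_{a,b}:=[\M_a\boxtimes\M_b^{\op}]$,
and put $\J_G=\CC\otimes_\ZZ J_G$.  Multiplying an external product on
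either side by a bimodule category changes only the factor on that side, so
$J_G$ is a two-sided ideal.  The equivalence
$\M_b^{\op}\boxtimes_{\Vect_G}\M_{a'}\simeq\Fun_{\Vect_G}(\M_b,\M_{a'})$ of
\cite[Proposition~3.5]{ENO} gives
\begin{equation}
\label{eq: sandwich}
 E_{a,b}E_{a',b'}=c(b,a')\,E_{a,b'}.
\end{equation}

\subsection{Lagrangian correspondences}

A \emph{metric group} is a finite abelian group $A$ with a quadratic form
$q:A\to k^\times$ whose bicharacter $q(x+y)/q(x)q(y)$ is nondegenerate.
Every subgroup $S\leq A$ satisfies $|S||S^\perp|=|A|$ and
$S^{\perp\perp}=S$.  It is \emph{isotropic} if $q|_S=1$; in that case
$S\leq S^\perp$ and $S^\perp/S$ is again a metric group.  An isotropic
subgroup is \emph{Lagrangian} if $|S|^2=|A|$, that is, if $S=S^\perp$.

A \emph{Lagrangian correspondence} on $A$ is a Lagrangian subgroup $L$ of
$A\oplus A$ with the form $q(x)q(y)^{-1}$.  Let $p_1(L)$ and $p_2(L)$ be its
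two projections, and put
\begin{gather*}
 k_1(L)=\{x:(x,0)\in L\},\qquad k_2(L)=\{y:(0,y)\in L\},\\
 L\circ M=\{(x,z):(x,y)\in L\text{ and }(y,z)\in M\text{ for some }y\}.
\end{gather*}
For abelian $G$, give $\HH(G)=G\oplus\widehat G$ the form
$q(g,\chi)=\chi(g)$.

\begin{theorem}[{\cite[Section~10, Theorem~10.4]{ENO}}]
\label{thm: ENO}
Let $G$ be a finite abelian group.  The classes of indecomposable
$\Vect_G$-bimodule categories can be labeled bijectively by the Lagrangian
correspondences on $\HH(G)$.  These are closed under $\circ$, and in $R_G$
\begin{equation}
\label{eq: product}
 [L][M]=|k_2(L)\cap k_1(M)|\,[L\circ M].
\end{equation}
\end{theorem}

In \cite{ENO} the coefficient is described as the number of intermediate
elements $y$ for a given $(x,z)\in L\circ M$.  These elements form a coset of
$k_2(L)\cap k_1(M)$.

\begin{lemma}
\label{lem: Goursat}
The Lagrangian correspondences on a metric group $A$ are precisely the
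subgroups
\[
 L(S,\varphi,T)=\{(x,y)\in S^\perp\times T^\perp:x+S=\varphi(y+T)\},
\]
where $S,T\leq A$ are isotropic and $\varphi:T^\perp/T\to S^\perp/S$ is a
bijective isometry.  The triple is determined by $L$.  Moreover,
$S=k_1(L)$, $T=k_2(L)$, $S^\perp=p_1(L)$, $T^\perp=p_2(L)$, and $|S|=|T|$.
\end{lemma}

\begin{proof}
Given $L$, the subgroups $S=k_1(L)$ and $T=k_2(L)$ are isotropic.  Since
$L=L^\perp$, an element $x$ is orthogonal to $p_1(L)$ exactly when
$(x,0)\in L$.  Thus $p_1(L)=S^\perp$, and likewise $p_2(L)=T^\perp$.
Goursat's lemma supplies a unique isomorphism $\varphi$ with
$L=L(S,\varphi,T)$, and it is an isometry because $q(x)=q(y)$ on $L$.
The existence of $\varphi$ gives $|A|/|T|^2=|A|/|S|^2$.  Conversely,
$L(S,\varphi,T)$ is isotropic of order $|S^\perp||T|=|A|$.
\end{proof}

Write $d(L)=|k_1(L)|=|k_2(L)|$.  From the definition of $L\circ M$,
\begin{equation}
\label{eq: monotone}
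 k_1(L)\leq k_1(L\circ M),\qquad k_2(M)\leq k_2(L\circ M).
\end{equation}
Hence $d(L\circ M)\geq\max\{d(L),d(M)\}$.

\section{Noncyclic groups and the radical}
\label{sect: noncyclic}

\begin{lemma}
\label{lem: radical}
If $C_G$ is singular, then $\J_G$ is not semisimple.
\end{lemma}

\begin{proof}
Choose $v=\sum_bv_b\,b\neq0$ with $c(v,-)=0$.  Put $o=[G,1]$, so that
$\M_o=\Vect$, and let $z=\sum_bv_bE_{o,b}$.  Forgetting the left action sends
$z$ to $\sum_bv_b[\M_b^{\op}]$, so $z\neq0$.  By \eqref{eq: sandwich},
$z\J_G=0$.  The left annihilator of $\J_G$ in itself is therefore a nonzero
two-sided ideal, and its square is zero.
\end{proof}

For commuting $x,y$ and a $2$-cocycle $\theta$, set
$\Alt_\theta(x,y)=\theta(x,y)/\theta(y,x)$.  This depends only on the class
of $\theta$ and is multiplicative in $\theta$.  Recall that the M\"obius
function is defined by requiring $\sum_{D\leq H\leq G}\mu(H,G)$ to be $1$ for
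$D=G$ and $0$ for $D<G$.

\begin{proposition}
\label{prop: null vector}
If $G$ is not cyclic, then the vector $v_G$ of \eqref{eq: null vector} is
nonzero and satisfies $c(v_G,-)=0$.  In particular, $C_G$ is singular.
\end{proposition}

\begin{proof}
The coefficient of $[G,1]$ in $v_G$ is $|G|$, so $v_G\neq0$.

The number $r(D,\theta)$ is the dimension of the center of $k_\theta[D]$,
which is the space of invariants for the conjugation action of $D$.  The
trace of $x\in D$ in this action is the sum of $\Alt_\theta(x,y)$ over the
$y\in D$ commuting with $x$.  Averaging the traces gives
\[
 |D|\,r(D,\theta)=\sum_{\substack{x,y\in D\\xy=yx}}\Alt_\theta(x,y).
\]
The double coset $HgK$ has $|H||K|/|H\cap{}^gK|$ elements, so
\eqref{eq: Ostrik} becomes
\begin{equation}
\label{eq: commuting pairs}
 |H||K|\,c\bigl([H,\alpha],[K,\beta]\bigr)
 =\sum_{g\in G}\ \sum_{\substack{x,y\in H\cap{}^gK\\xy=yx}}
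   \Alt_\alpha(x,y)^{-1}\Alt_{{}^g\beta}(x,y).
\end{equation}
Consequently, $|K|\,c(v_G,[K,\beta])$ equals
\[
 \sum_{g\in G}\ \sum_{\substack{x,y\in{}^gK\\xy=yx}}
 \Alt_{{}^g\beta}(x,y)
 \Biggl(\sum_{\langle x,y\rangle\leq H\leq G}\mu(H,G)\Biggr)
 \Biggl(\sum_{\alpha\in H^2(G,k^\times)}\Alt_\alpha(x,y)^{-1}\Biggr).
\]
The first bracket vanishes unless $\langle x,y\rangle=G$.  If
$\langle x,y\rangle=G$, then $G$ is abelian and noncyclic, so there is a
surjection $(f_1,f_2):G\to\mathbb F_p^2$ for some prime $p$.  The images of
$x$ and $y$ form a basis.  For a primitive $p$-th root of unity $\zeta$, the
bicharacter $\theta(s,t)=\zeta^{f_1(s)f_2(t)}$ is a $2$-cocycle with
\[
 \Alt_\theta(x,y)=\zeta^{f_1(x)f_2(y)-f_1(y)f_2(x)}\neq1.
\]
The second bracket is then the sum of the values of a nontrivial character
of the finite group $H^2(G,k^\times)$, and so it vanishes.
\end{proof}

\begin{example}
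For $G=S_3$ and for $G=V=C_2\times C_2$, with $\beta$ the nontrivial class on
$V$, formula \eqref{eq: null vector} reads
\begin{align*}
 v_{S_3}&=3\bigl([1,1]-2[C_2,1]-[C_3,1]+2[S_3,1]\bigr),\\
 v_V&=4\Bigl([1,1]-\sum_{|H|=2}[H,1]+[V,1]+[V,\beta]\Bigr).
\end{align*}
These are multiples of the null vectors computed in
\cite[Subsection~3.4]{N}.
\end{example}

\section{Cyclic groups}
\label{sect: cyclic}

\subsection{Metric groups with two generators}

The following lemma is the main step.

\begin{lemma}
\label{lem: key}
Let $A$ be a metric $p$-group generated by two elements.  Let $L$, $M$, and
$L\circ M$ be Lagrangian correspondences on $A$ with
\[
 d(L)=d(M)=d(L\circ M)=d,\qquad d^2<|A|.
\]
Then $k_2(L)=k_1(M)$.
\end{lemma}

\begin{proof}
Put $T=k_2(L)$, $U=k_1(M)$, $K=T\cap U$, and $W=T^\perp\cap U^\perp$.  Since
$T$ and $U$ are isotropic, $K\leq W$.  We first check that
\begin{equation}
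\label{eq: transversal}
 U\cap T^\perp=K=T\cap U^\perp.
\end{equation}
Both inclusions in \eqref{eq: monotone} are equalities, by the hypothesis on
orders.  Let $y\in U\cap T^\perp$.  As $T^\perp=p_2(L)$, there is an $x$ with
$(x,y)\in L$.  Since $(y,0)\in M$, we get $x\in k_1(L\circ M)=k_1(L)$.  Hence
$(0,y)=(x,y)-(x,0)\in L$, so $y\in T$.  This proves the first equality, and
the second is symmetric.

The sum of $T/K$, $U/K$, and $W/K$ in $A/K$ is direct.  Indeed, suppose that
$t+u+w\in K$ with $t\in T$, $u\in U$, and $w\in W$.  The subgroups $U$, $W$,
and $K$ lie in $U^\perp$, so $t\in T\cap U^\perp=K$.  In the same way
$u\in K$, and then $w\in K$.

Since $W=(T+U)^\perp$, we have $|W/K|=|A|/d^2>1$.  If $T\neq U$, then $T/K$
and $U/K$ are also nonzero, because $|T|=|U|$.  In that case $A/K$ contains
$C_p^3$, which is impossible for an abelian group generated by two elements.
\end{proof}

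For the case $d^2=|A|$ we need the Lagrangian subgroups themselves.

\begin{lemma}
\label{lem: Lagrangians}
The metric group $\HH(C_{p^n})$ has $n+1$ Lagrangian subgroups
$T_0,\dots,T_n$, and the matrix $\Gamma=(|T_i\cap T_j|)_{i,j}$ is invertible.
\end{lemma}

\begin{proof}
Identify $\HH(C_{p^n})$ with $(\ZZ/p^n\ZZ)^2$ so that $q(x,y)=\zeta^{xy}$,
where $\zeta$ is a primitive $p^n$-th root of unity.  The subgroups
$T_i=\langle p^i\rangle\times\langle p^{n-i}\rangle$, $0\leq i\leq n$, are
Lagrangian.  Let $T$ be any Lagrangian subgroup.  Its first projection is
some $\langle p^i\rangle$; choose $(p^i,y_0)\in T$.  Isotropy gives
$p^iy_0=0$, and $p^iy+xy_0=0$ for every $(x,y)\in T$.  As $x$ is a multiple
of $p^i$, it follows that $p^iy=0$.  Thus $T\leq T_i$, and the orders agree.

The element $(p^i,p^{n-i})$ lies in $T_j$ only for $j=i$.  The characteristic
functions of the $T_i$ are therefore linearly independent, and $\Gamma$ is
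their Gram matrix for the standard positive definite inner product.
\end{proof}

\subsection{The decomposition and the semisimplicity criterion}

\begin{theorem}
\label{thm: cyclic}
For every finite cyclic group $G$ there is an algebra isomorphism
\eqref{eq: decomposition}.  In particular, $\CC\otimes_\ZZ R_G$ is semisimple.
\end{theorem}

\begin{proof}
The group $\HH(G)$ is the orthogonal sum of the groups $\HH(G_p)$, where the
$G_p$ are the Sylow subgroups of $G$.  Isotropic subgroups, isometries,
Lagrangian correspondences, and the product \eqref{eq: product} all decompose
accordingly.  Thus each side of \eqref{eq: decomposition} is the tensor
product of the corresponding algebras for the $G_p$, and we may assume that
$G=C_{p^n}$.  Then $A=\HH(G)$ is a $p$-group with two generators.

Let $\F_d$ be the complex span of the $[L]$ with $d(L)\geq d$.  By
\eqref{eq: product} and \eqref{eq: monotone}, these are two-sided ideals of
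$\F_1=\CC\otimes_\ZZ R_G$, and $\F_d=0$ for $d>p^n$.

For $d<p^n$, the layer $\F_d/\F_{d+1}$ has a basis consisting of the images
$\langle S,\varphi,T\rangle$ of the elements $d^{-1}[L(S,\varphi,T)]$ with
$|S|=|T|=d$.  We have
\[
 \langle S,\varphi,T\rangle\langle U,\psi,V\rangle=
 \begin{cases}
  \langle S,\varphi\psi,V\rangle,&T=U,\\
  0,&T\neq U,
 \end{cases}
\]
by \eqref{eq: product} in the first case and by Lemma~\ref{lem: key} in the
second.  For each $S$, fix an isometry of $S^\perp/S$ with the chosen
representative $B$ of its class.  Then $\varphi$ becomes an element of $O(B)$,
and the elements $\langle S,\varphi,T\rangle$ multiply as the matrices with
the single entry $\varphi$ in position $(S,T)$.  Hence
\[
 \F_d/\F_{d+1}\cong\prod_{|B|=|A|/d^2}\Mat_{n_B}\bigl(\CC[O(B)]\bigr).
\]

For $d=p^n$, the subgroups $S$ and $T$ are Lagrangian and
$L(S,\varphi,T)=S\times T$.  By \eqref{eq: product},
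$[S\times T][U\times V]=|T\cap U|\,[S\times V]$.  Thus $\F_{p^n}$ is the space
of square matrices of size $n+1$ with the product $X*Y=X\Gamma Y$.  By
Lemma~\ref{lem: Lagrangians}, $X\mapsto X\Gamma$ is an isomorphism onto
$\Mat_{n+1}(\CC)$.  This is the factor in \eqref{eq: decomposition} with
$B=0$.

Every layer therefore has an identity element.  An ideal with an identity
element is a direct factor, so $\F_1$ is the product of its layers.  This
proves \eqref{eq: decomposition}, and semisimplicity follows from Maschke's
theorem.
\end{proof}

\begin{example}
Let $G=C_4$, so that $\HH(G)=(\ZZ/4\ZZ)^2$.  The zero subgroup gives
$B=\HH(C_4)$, with $O(B)\cong C_2\times C_2$.  The subgroups generated by
$(2,0)$ and by $(0,2)$ both give $B=\HH(C_2)$, with $O(B)\cong C_2$.  The
subgroup generated by $(2,2)$ gives a metric group of order $4$ with trivial
isometry group.  The remaining isotropic subgroups are the three Lagrangian
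ones.  Hence
\[
 \CC\otimes_\ZZ R_{C_4}\cong\CC^5\times\Mat_2(\CC)^2\times\Mat_3(\CC).
\]
The dimension is $22$, which is also the number of pairs $(H,\alpha)$ with
$H\leq C_4\times C_4$ and $\alpha\in H^2(H,k^\times)$.
\end{example}

\begin{theorem}[Nikshych \cite{N}]
\label{thm: main}
Each of the following properties of a finite group $G$ implies the others:
\begin{enumerate}
\item[\textup{(i)}] $G$ is cyclic;
\item[\textup{(ii)}] $\CC\otimes_\ZZ R_G$ is semisimple;
\item[\textup{(iii)}] $\CC\otimes_\ZZ J_G$ is semisimple;
\item[\textup{(iv)}] $C_G$ is nonsingular.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm: cyclic} gives (i)$\Rightarrow$(ii).  An ideal of a
semisimple algebra is semisimple, so (ii)$\Rightarrow$(iii).
Lemma~\ref{lem: radical} gives (iii)$\Rightarrow$(iv), and
Proposition~\ref{prop: null vector} gives (iv)$\Rightarrow$(i).
\end{proof}

\begin{thebibliography}{DNO}

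\bibitem[Bo]{Bo}
S.~Bouc, \emph{Biset functors for finite groups}, Lecture Notes in Math.,
vol.~1990, Springer, 2010.

\bibitem[CN]{CN}
R.~Chinburg and D.~Nikshych, \emph{Grothendieck rings of module categories:
localizations, strata, and radicals}, arXiv:2610.07611 (2026).

\bibitem[DNO]{DNO}
A.~Davydov, D.~Nikshych, and V.~Ostrik, \emph{On the structure of the Witt
group of braided fusion categories}, Selecta Math. (N.S.) \textbf{19} (2013),
237--269.

\bibitem[ENO]{ENO}
P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Fusion categories and homotopy
theory}, with an appendix by E.~Meir, Quantum Topol. \textbf{1} (2010),
209--273.

\bibitem[Ga]{Ga}
N.~Ganter, \emph{Inner products of $2$-representations}, Adv. Math.
\textbf{285} (2015), 301--351.

\bibitem[Gl]{Gl}
D.~Gluck, \emph{Idempotent formula for the Burnside algebra with applications
to the $p$-subgroup simplicial complex}, Illinois J. Math. \textbf{25} (1981),
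63--67.

\bibitem[Gr]{Gr}
J.~Greenough, \emph{Monoidal $2$-structure of bimodule categories},
J. Algebra \textbf{324} (2010), 1818--1859.

\bibitem[Mu]{Mu}
W.~D. Munn, \emph{On semigroup algebras}, Proc. Cambridge Philos. Soc.
\textbf{51} (1955), 1--15.

\bibitem[N]{N}
D.~Nikshych, \emph{Grothendieck rings of module categories over Drinfeld
doubles}, arXiv:2609.27020 (2026).

\bibitem[O]{O}
V.~Ostrik, \emph{Module categories over the Drinfeld double of a finite
group}, Int. Math. Res. Not. (2003), no.~27, 1507--1520; arXiv:math/0202130.

\bibitem[Y]{Y}
T.~Yoshida, \emph{Idempotents of Burnside rings and Dress induction theorem},
J. Algebra \textbf{80} (1983), 90--105.

\bibitem[Ze]{Ze}
S.~Zemel, \emph{Integral bases and invariant vectors for Weil
representations}, arXiv:2106.03247 (2021).

\end{thebibliography}

\end{document}
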